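\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\cok}{\mathsf{cok}}
\title{Matrix Factorisations and the Cone of Betti Tables over a Binary Form of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the Boij-Söderberg cone of $K[X,Y]/(f)$ for every field $K$ and every form $f$ of degree $d\geq 2$. This was known for $d=2$. Up to shifts of the grading, exactly $\binom{d}{3}$ of the extremal rays are not pure. The same rays span the cone of Betti tables of modules of depth at least $n-2$ over any hypersurface of degree $d$ in $n$ variables. We also show that, over a given field, the full cone of Betti tables of a graded complete intersection depends only on the number of variables and the degrees of the equations.
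\end{abstract}

\addcontentsline{toc}{section}{Introduction}
\tableofcontents

\section*{Introduction}
Fix a field $K$, integers $n,d\geq 2$ and a non-zero form $f\in K[X_1,\dots,X_n]$ of degree $d$, and put $R=K[X_1,\dots,X_n]/(f)$. We record the Betti table of a finitely generated graded $R$-module $M$ in the series
\[
P^R_M=\sum_{p,q}\dim_K\Tor^R_p(M,K)_q\; s^pt^q .
\]
Let $\B(R)$ be the cone of finite non-negative rational combinations of these series. Over a polynomial ring the corresponding cone is spanned by the \emph{pure} tables, those with at most one power of $t$ for each power of $s$. This is the theory conjectured by Boij and Söderberg \cite{BS08}, proved for Cohen-Macaulay modules by Eisenbud and Schreyer \cite{ES09}, and extended to all modules in \cite{BS12}. Over $R$ most resolutions are infinite, and two basic problems arise:
\begin{enumerate}
\item How does $\B(R)$ depend on the form $f$?
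\item What are the extremal rays of $\B(R)$?
\end{enumerate}
We solve the first problem in general and the second in two variables:
\begin{enumerate}
\item The cone depends on $f$ only through its degree. The analogous statement holds for all graded complete intersections (Proposition \ref{prop-transport}).
\item For $n=2$ the extremal rays are given by the theorem below. For larger $n$ the theorem describes the subcone spanned by the modules of depth at least $n-2$.
\end{enumerate}

\begin{theorem}
The cone spanned by the Betti tables of the graded $R$-modules of depth at least $n-2$ is spanned by the following series, and each of them spans an extremal ray:
\begin{align*}
&t^i && i\in\mathbb{Z},\\
&t^i+st^a && i<a,\\
&(b-a)t^i+d\,\frac{st^a+s^2t^b}{1-s^2t^d} && a<b<a+d,\quad i+d\leq b,\\
&(b-a)t^i+\frac{(b-j)st^a+(a-j)s^2t^b+(b-a)s^2t^{j+d}}{1-s^2t^d} && i\leq j<a<b<i+d.
\end{align*}
For $n=2$ this cone is all of $\B(R)$.
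\end{theorem}

The first three families are pure and the fourth is not. The fourth is empty exactly when $d=2$.

The closest earlier result is due to Berkesch, Burke, Erman and Gibbons \cite{BBEG12}, who determined the cones of $K[X]/(X^d)$ and of $K[X,Y]/(q)$ for a quadric $q$. Kummini and Sam \cite{KS15} treated rational normal curves, and Gibbons and Sam \cite{GS16} treated three non-collinear points. The rings of positive dimension in these articles all have minimal multiplicity, which fails for $R$ as soon as $d\geq 3$. To our knowledge, the cone had not been determined for any hypersurface ring of positive dimension and degree at least three. Ungraded Betti sequences over hypersurfaces are studied in \cite{BEKS12}, and Pavlov \cite{Pavlov21} computed the Betti tables of the Maximal Cohen-Macaulay (MCM) modules over the cone of a smooth plane cubic. The idea of moving numerical invariants from one ring or variety to another by means of an Ulrich module goes back to Eisenbud and Schreyer \cite{ES11}; see also \cite{EE17}.

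The proof turns the infinite resolution into a finite one over a polynomial ring. We first replace $f$ by an irreducible binary form. The first syzygy of a module is then given by a matrix factorisation, up to free summands. Its dual contains a free submodule whose quotient is killed by all forms of degree $d-1$. We show that this bound restricts the pure tables which occur in the Boij-Söderberg decomposition of the quotient, and we translate that decomposition back to $R$.

We do not determine the whole of $\B(R)$ for $n\geq 3$. For modules of depth less than $n-2$ we prove only that their cone is independent of $f$.

\section{Changing the Equation}

\subsection{Notations and Known Results}
All rings are standard graded algebras over a field, and $\m$ denotes the irrelevant ideal. Modules are graded and, apart from one injective hull, finitely generated. For a free module $F$ with $m_q$ basis elements of degree $q$ we write $[F]=\sum_q m_qt^q$. For $c\geq 0$ let $\B_c(R)\subseteq\B(R)$ be the cone spanned by the tables of the modules of depth at least $\dim R-c$. The theorem of the introduction thus describes $\B_1(R)$.

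We use three results from the literature.

\medskip\noindent
\textbf{Matrix factorisations} \cite{Eisenbud80}. Let $S$ be a polynomial ring and $R=S/(f)$ with $\deg f=d$. Suppose that $\varphi:F_2\to F_1$ is an injective map of free $S$-modules whose cokernel $\Omega$ is killed by $f$. Then there is a unique map $\psi:F_1(-d)\to F_2$ with $\varphi\psi=f$ and $\psi\varphi=f$. The pair $(\varphi,\psi)$ is called \emph{reduced} if all entries of both maps lie in $\m$. In that case the two maps, repeated periodically, give the minimal free $R$-resolution of $\Omega$, so that
\begin{equation}\label{eq-mf}
P^R_\Omega=\frac{[F_1]+s[F_2]}{1-s^2t^d}.
\end{equation}
Every MCM $R$-module without non-zero free summands arises from a reduced pair.

\medskip\noindent
\textbf{Ulrich modules} \cite{HUB91}. Every standard graded complete intersection $T$ over an infinite field has an MCM module with Hilbert series $m/(1-t)^{\dim T}$ for some integer $m>0$.

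\medskip\noindent
\textbf{Boij-Söderberg theory in two variables} \cite{BS08,ES09}. Let $S=K[X,Y]$. For a triple of integers $e=(e_0<e_1<e_2)$ put
\[
\pi(e)=(e_2-e_1)\,t^{e_0}+(e_2-e_0)\,st^{e_1}+(e_1-e_0)\,s^2t^{e_2}.
\]
A positive multiple of $\pi(e)$ is the table of an $S$-module of finite length. Conversely, the table of every $S$-module of finite length is a positive rational combination of series $\pi(e)$ whose triples form a chain in the componentwise order.

\medskip
We also use the isomorphism $\Tor_2^S(L,K)\cong\mathsf{soc}(L)(-2)$ for modules $L$ over $S=K[X,Y]$, which is read off from the Koszul complex.

\subsection{Change of the Field and of the Forms}

\begin{lem}\label{lem-field}
Let $K'/K$ be a field extension. Then $\B_c(R)\subseteq\B_c(R\otimes_KK')$, with equality if the extension is algebraic.
\end{lem}
\begin{proof}
Extension of scalars preserves Betti tables and depth, which gives the inclusion. If $K'/K$ is algebraic, every module over $R\otimes_KK'$ is extended from a module $M$ over $R\otimes_KK''$ for some finite extension $K''/K$. The minimal free resolution of $M$ over $R\otimes_KK''$ is also a minimal free resolution over $R$, with all ranks multiplied by $[K'':K]$. The depth of $M$ is the same over both rings.
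\end{proof}

\begin{prop}\label{prop-transport}
Let
\[
R=K[X_1,\dots,X_n]/(f_1,\dots,f_r),\qquad R'=K[Y_1,\dots,Y_n]/(g_1,\dots,g_r)
\]
be defined by homogeneous regular sequences with $\deg f_k=\deg g_k$ for all $k$. Then $\B_c(R)=\B_c(R')$ for every $c$. In particular $\B(R)=\B(R')$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-field} we may assume that $K$ is infinite. Write $K[X]$ and $K[Y]$ for the two polynomial rings. Choose linear forms $f_{r+1},\dots,f_n$ and $g_{r+1},\dots,g_n$ which complete the two sequences to systems of parameters, and put
\[
T=K[X_1,\dots,X_n,Y_1,\dots,Y_n]/(f_1-g_1,\dots,f_n-g_n).
\]
Both $T/(X_1,\dots,X_n)$ and $T/(Y_1,\dots,Y_n)$ have finite length. Hence $T$ is a complete intersection of dimension $n$, finite over both $K[X]$ and $K[Y]$.

Let $U$ be an MCM $T$-module with Hilbert series $m/(1-t)^n$. It is free over each of the two polynomial rings, and by its Hilbert series a basis consists of $m$ elements of degree zero in each case. Since $f_k$ and $g_k$ act equally on $U$, the module
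\[
V=U/(f_1,\dots,f_r)U=U/(g_1,\dots,g_r)U
\]
carries commuting actions of $R$ and $R'$. It is isomorphic to $R^m$ over $R$ and to $(R')^m$ over $R'$.

Let $F$ be the minimal free resolution of an $R$-module $M$. Then $F\otimes_RV$ is a free $R'$-resolution of $M\otimes_RV$. It is minimal, because $\m_RV=V_{\geq 1}=\m_{R'}V$. Therefore
\[
P^{R'}_{M\otimes_RV}=m\,P^R_M .
\]
The same argument applies to the minimal $K[X]$-resolution of $M$ and the module $U$. It shows that the projective dimension of $M$ over $K[X]$ equals that of $M\otimes_{K[X]}U=M\otimes_RV$ over $K[Y]$. So the two modules have the same depth, and $\B_c(R)\subseteq\B_c(R')$. The other inclusion follows by symmetry.
\end{proof}

\section{Betti Tables over a Binary Form}
In the first three parts of this section $S=K[X,Y]$ and $R=S/(f)$, where $\deg f=d\geq 2$. For integers $i\leq j<a<b\leq j+d$ we put
\[
\sigma(i,j,a,b)=(b-a)t^i+\frac{(b-j)st^a+(a-j)s^2t^b+(b-a)s^2t^{j+d}}{1-s^2t^d}.
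\]
The third family of the theorem consists of the series $\sigma(i,j,a,b)$ with $b=j+d$, and the fourth consists of those with $b<i+d$.

\subsection{Construction of the Modules}

\begin{lem}\label{lem-exist}
Let $K$ be infinite. Each series $t^i+st^a$ with $i<a$, and a positive multiple of each series $\sigma(i,j,a,b)$, is the Betti table of an $R$-module of finite length.
\end{lem}
\begin{proof}
Choose a linear form $\ell$ which is regular on $R$. The module $(R/\ell^{a-i}R)(-i)$ has table $t^i+st^a$.

For the second claim we use Shamash's construction \cite{Shamash69}. Take an $S$-module $Q$ of finite length with table $m\,\pi(j,a,b)$, where $m>0$, and let
\[
0\to G_2\xrightarrow{\partial_2}G_1\xrightarrow{\partial_1}G_0\to Q\to 0
\]
be its minimal resolution. The module $Q$ is generated in degree $j$ and its socle lies in degree $b-2<j+d$. Hence $fQ=0$, and there is a map $h:G_0(-d)\to G_1$ with $\partial_1h=f$.

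Let $\Omega$ be the image of $G_1$ in $G_0/fG_0$. The kernel of $G_1\to\Omega$ is the sum of the images of $\partial_2$ and $h$. So $\Omega$ is the cokernel of
\[
\varphi=(\partial_2,h):G_2\oplus G_0(-d)\longrightarrow G_1 .
\]
This is a square matrix whose cokernel is killed by $f$, so it is injective and part of a matrix factorisation $(\varphi,\psi)$. The entries of $\varphi$ have degrees $b-a$ and $j+d-a$. Both numbers lie between $1$ and $d-1$. The entries of $\psi$ have the complementary degrees, so the pair is reduced.

Let $M$ be the cokernel of the injection
\[
\Omega\subseteq G_0/fG_0\xrightarrow{\ \ell^{j-i}\ }(G_0/fG_0)(j-i).
\]
It has finite length. The target is a free $R$-module generated in degree $i$, and $\Omega$ is generated in degree $a>i$. Thus $\Omega$ is the first syzygy of $M$, and \eqref{eq-mf} gives $P^R_M=m\,\sigma(i,j,a,b)$.
\end{proof}

\subsection{Modules Killed by a Power of the Irrelevant Ideal}
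The generators of a module killed by $\m^{d-1}$ may be spread over arbitrarily many degrees. Nevertheless each pure table in its decomposition is short.

\begin{lem}\label{lem-short}
Let $L$ be an $S$-module with $\m^{d-1}L=0$. Then $P^S_L$ is a non-negative rational combination of series $\pi(e)$ with $e_2\leq e_0+d$.
\end{lem}
\begin{proof}
For integers $u<v$ define a linear form on tables by
\[
\lambda_{u,v}\Big(\sum\beta_{pq}s^pt^q\Big)=\sum_{q\leq u}(v-q)\beta_{0q}-\sum_{q\leq v}(v-q)\beta_{1q}+\sum_{q\leq u+d}(v-q)\beta_{2q}.
\]
We first show that $\lambda_{u,v}(P^S_L)\leq 0$.

Let $\beta_{pq}$ be the Betti numbers of $L$, let $0\to G_2\to G_1\to G_0$ be its minimal resolution, and write $x_+=\max(x,0)$. Let $G'\subseteq G_0$ be spanned by the basis elements of degree at most $u$, and let $L'$ be the image of $G'$ in $L$. Then
\[
\dim G'_{v-1}=\sum_{q\leq u}(v-q)\beta_{0q}.
\]
The kernel of $G'_{v-1}\to L'_{v-1}$ lies in the kernel of $(G_0)_{v-1}\to L_{v-1}$. Its dimension is therefore at most
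\[
\sum_q(v-q)_+\beta_{1q}-\sum_q(v-q)_+\beta_{2q}\;\leq\;\sum_{q\leq v}(v-q)\beta_{1q}-\sum_{q\leq u+d}(v-q)_+\beta_{2q}.
\]
By assumption $L'$ vanishes in degrees greater than $u+d-2$. So its socle in degree $q-2$ is zero for $q>u+d$, and has dimension at most $\beta_{2q}$ for all other $q$. Embed $L'$ into the graded injective hull of its socle. A socle element of degree $q-2$ contributes $(q-v)_+$ to the dimension of this hull in degree $v-1$. Hence
\[
\dim L'_{v-1}\leq\sum_{q\leq u+d}(q-v)_+\beta_{2q}.
\]
Adding the bounds for the kernel and the image gives $\lambda_{u,v}(P^S_L)\leq 0$.

Now write $P^S_L$ as a positive combination of series $\pi(e)$ along a chain. Suppose that some triple in the chain has $e_2>e_0+d$. Let $e$ be the smallest such triple, and put $u=e_0$ and $v=e_1$. We evaluate $\lambda_{u,v}$ on each member $e'$ of the chain.
\begin{enumerate}
\item If $e'<e$, then $e'_0\leq u$, $e'_1\leq v$ and $e'_2\leq e'_0+d\leq u+d$. All three terms of $\pi(e')$ are counted, and the value is
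\[
(v-e'_0)(e'_2-e'_1)-(v-e'_1)(e'_2-e'_0)+(v-e'_2)(e'_1-e'_0)=0 .
\]
\item If $e'\geq e$, then $e'_1\geq v$ and $e'_2>u+d$. Only the first sum in $\lambda_{u,v}$ can contribute, so the value is non-negative. For $e'=e$ it is $(e_1-e_0)(e_2-e_1)>0$.
\end{enumerate}
Thus $\lambda_{u,v}(P^S_L)>0$, a contradiction.
\end{proof}

\subsection{Computations with Matrix Factorisations}
In this part we assume that $f$ is irreducible, and we denote the fraction field of $R$ by $\mathsf{Q}$. Let $\Omega$ be the cokernel of a reduced matrix factorisation $(\varphi:F_2\to F_1,\psi)$. Write $(-)^\vee=\Hom_S(-,S)$ and put
\[
H_0=F_2^\vee(-d),\qquad H_1=F_1^\vee(-d).
\]
The sequence $0\to S(-d)\xrightarrow{f}S\to R\to 0$ gives
\[
N:=\Hom_R(\Omega,R)\cong\Ext^1_S(\Omega,S(-d))\cong\cok(\varphi^\vee:H_1\to H_0).
\]
The module $N$ is torsion-free over $R$.

List a homogeneous basis of $H_0$ in order of non-decreasing degree. Call a basis element \emph{essential} if its image in $N\otimes_R\mathsf{Q}$ is not in the span of the images of the earlier ones. Let $H'$ be spanned by the essential basis elements and $H''$ by the others, so that $H_0=H'\oplus H''$. By construction:
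\begin{enumerate}
\item[(a)] The image $E$ of $H'$ in $N$ is the free $R$-module $H'/fH'$, and it has the same rank as $N$.
\item[(b)] Every element of $N$ of degree $q$ lies in the $\mathsf{Q}$-span of the images of the essential elements of degree at most $q$.
\end{enumerate}

\begin{lem}\label{lem-quotient}
The module $L=N/E$ is killed by $\m^{d-1}$, and its minimal free resolution over $S$ has the form
\[
0\to H'(-d)\to H_1\to H''\to L\to 0 .
\]
\end{lem}
\begin{proof}
Let $z\in N$ have degree $q$. Let $E'\subseteq E$ be generated by the essential elements of degree at most $q$, and put $N'=E'+Rz$. By (b) the quotient $N'/E'$ is torsion over the one-dimensional domain $R$, so it has finite length. Since $N'$ is torsion-free, its socle vanishes, and so does $\Tor_2^S(N',K)$. We obtain an injection
\[
\mathsf{soc}(N'/E')(-2)\cong\Tor_2^S(N'/E',K)\hookrightarrow\Tor_1^S(E',K).
\]
The right hand side lives in degrees at most $q+d$, because $E'$ is $R$-free on generators of degree at most $q$. Thus $N'/E'$ vanishes in degrees greater than $q+d-2$. This means that $\m^{d-1}z\subseteq E'\subseteq E$.

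The module $L$ is the cokernel of the composite of $\varphi^\vee$ with the projection $H_0\to H''$. An element $x\in H_1$ is in the kernel of this composite exactly when $\varphi^\vee(x)\in H'$. Since $\varphi^\vee(x)$ maps to zero in $N$, by (a) this happens exactly when
\[
\varphi^\vee(x)\in fH'=\varphi^\vee\psi^\vee\big(H'(-d)\big).
\]
Both $\varphi^\vee$ and $\psi^\vee$ are injective, so $\psi^\vee$ identifies $H'(-d)$ with the kernel. The resolution is minimal because the matrix factorisation is reduced.
\end{proof}

Let $w_j$ be the number of essential elements of degree $-j$, and put $w=\sum_jw_jt^j$.

\begin{cor}\label{cor-tail}
There are rational numbers $c_{jab}\geq 0$, almost all zero, indexed by the triples $j<a<b\leq j+d$, such that
\[
w+sP^R_\Omega=\sum c_{jab}\,\sigma(j,j,a,b).
\]
\end{cor}
\begin{proof}
We apply Lemma \ref{lem-short} to the module $L$ of Lemma \ref{lem-quotient}, writing the triples as $e=(d-b,\,d-a,\,d-j)$. The conditions $e_0<e_1<e_2\leq e_0+d$ become $j<a<b\leq j+d$. Let $c_{jab}$ be the coefficient of $\pi(e)$.

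Basis elements of $F_2$ of degree $b$ correspond to those of $H_0$ of degree $d-b$, and similarly for $F_1$ and $H_1$. An essential element of degree $-j$ therefore accounts for a basis element of $F_2$ of degree $j+d$, and it gives a basis element of $H'(-d)$ of degree $d-j$. Comparing the terms $H''$, $H_1$ and $H'(-d)$ of the resolution of $L$ with the decomposition yields
\begin{align*}
[F_2]-t^dw&=\sum c_{jab}(a-j)t^b,\\
[F_1]&=\sum c_{jab}(b-j)t^a,\\
w&=\sum c_{jab}(b-a)t^j.
\end{align*}
Substituting these into \eqref{eq-mf} proves the claim.
\end{proof}

It remains to compare $w$ with the generators of a module which has $\Omega$ in its first syzygy.

\begin{prop}\label{prop-decomposition}
Let $f$ be irreducible. The Betti table of every $R$-module $M$ is a non-negative rational combination of the series $t^i$, the series $t^i+st^a$ with $i<a$, and the series $\sigma(i,j,a,b)$ with $i\leq j<a<b\leq j+d$.
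\end{prop}
\begin{proof}
Let $F_0\to M$ be a minimal free cover over $R$. Its kernel is torsion-free, hence MCM or zero. Write it as $\Omega\oplus G$, where $G$ is free and $\Omega$ has no non-zero free summand. Put $[F_0]=\sum u_it^i$ and $[G]=\sum v_at^a$, and define $w$ for $\Omega$ as above. Then
\[
P^R_M=[F_0]+s[G]+sP^R_\Omega .
\]
We claim that for every integer $q$
\begin{equation}\label{eq-dominate}
\sum_{j\leq q}w_j+\sum_{a\leq q+1}v_a\;\leq\;\sum_{i\leq q}u_i .
\end{equation}

Consider the vector space $W=\Hom_R(\Omega\oplus G,R)\otimes_R\mathsf{Q}$, which has dimension $\sum w_j+\sum v_a$. It is spanned by the restrictions of the coordinate functions of $F_0$, because $\Omega\oplus G\to F_0$ is injective. Take the coordinate function of a basis element of degree $i>q$. Its restriction to $\Omega$ is an element of $N$ of degree $-i$, so by (b) it lies in the span of the essential elements of degree $-j$ with $j>q$. By minimality of the cover, it vanishes on the basis elements of $G$ of degree at most $i$, and in particular on those of degree at most $q+1$.

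All these coordinate functions therefore lie in one subspace of $W$ of dimension $\sum_{j>q}w_j+\sum_{a>q+1}v_a$. The remaining ones must span the quotient, and this is \eqref{eq-dominate}.

Form an increasing list with $w_j$ copies of each $j$ and $v_a$ copies of each $a-1$. By \eqref{eq-dominate}, its $k$-th entry is at least the $k$-th smallest degree of a basis element of $F_0$. Matching the two lists in order gives non-negative integers $x_{ij}$ for $i\leq j$ and $y_{ia}$ for $i<a$ such that
\[
\sum_ix_{ij}=w_j,\qquad\sum_iy_{ia}=v_a,\qquad z_i:=u_i-\sum_jx_{ij}-\sum_ay_{ia}\geq 0 .
\]
Take the numbers $c_{jab}$ of Corollary \ref{cor-tail}. They satisfy $\sum_{a,b}c_{jab}(b-a)=w_j$. Since $\sigma(i,j,a,b)$ depends on $i$ only through its first term, we conclude that
\[
P^R_M=\sum_iz_it^i+\sum_{i<a}y_{ia}(t^i+st^a)+\sum_{w_j\neq 0}\ \sum_{i,a,b}\frac{x_{ij}}{w_j}\,c_{jab}\,\sigma(i,j,a,b).\qedhere
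\]
\end{proof}

\subsection{Classification of the Extremal Rays}
We return to an arbitrary field $K$ and to $R=K[X_1,\dots,X_n]/(f)$, where $n\geq 2$ and $f$ is any non-zero form of degree $d\geq 2$.

\begin{thm}\label{thm-main}
The cone $\B_1(R)$ is spanned by the following series, and they span pairwise distinct extremal rays:
\begin{enumerate}
\item $t^i$ for $i\in\mathbb{Z}$;
\item $t^i+st^a$ for $i<a$;
\item $\sigma(i,b-d,a,b)$ for $a<b<a+d$ and $i+d\leq b$;
\item $\sigma(i,j,a,b)$ for $i\leq j<a<b<i+d$.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that these series lie in $\B_1(R)$. By Lemma \ref{lem-field} and Proposition \ref{prop-transport} we may assume that $K$ is algebraically closed and $f=X_1^d$. The free modules give the first family. For the others, take the modules over $K[X_1,X_2]/(X_1^d)$ provided by Lemma \ref{lem-exist} and tensor them over $K$ with $K[X_3,\dots,X_n]$. This preserves their tables and produces modules of depth $n-2$.

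Conversely, let $M$ have depth at least $n-2$. Extend scalars to the rational function field $K(\tau)$. This field is infinite, so there are $n-2$ linear forms which form a regular sequence on both $R$ and $M$. Dividing by them preserves the Betti table, so we may assume that $n=2$. By Proposition \ref{prop-transport} we may further replace $f$ by the irreducible form $X^d-\tau Y^d$. Now Proposition \ref{prop-decomposition} applies.

The only series in that proposition which are missing from our list are the $\sigma(i,j,a,b)$ with $i+d\leq b<j+d$. Each of them is a positive combination of two members of the third family:
\[
d\,\sigma(i,j,a,b)=(a-j)\,\sigma(i,b-d,a,b)+(b-a)\,\sigma(i,j,a,j+d).
\]
Hence the list spans $\B_1(R)$.

For extremality, write a member $\rho$ of the list as a non-negative combination of members of the list. All the series have non-negative coefficients, so a member can occur only if all its monomials occur in $\rho$. If $\rho=\sigma(i,j,a,b)$ is in the fourth family, the possible members are
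\[
t^i,\qquad t^i+st^a,\qquad\sigma(i,j,a,j+d),\qquad\rho .
\]
Here the inequality $b<i+d$ excludes a member of the third family containing both $t^i$ and $s^2t^b$. Each of the four series contains a monomial which is absent from the preceding ones, namely $t^i$, $st^a$, $s^2t^{j+d}$ and $s^2t^b$. So they are linearly independent, and the combination consists of $\rho$ alone.

If $\rho$ is in one of the first three families, the possible members are among $t^i$, $t^i+st^a$ and $\rho$, and the same argument applies. Thus every member spans an extremal ray, and no two are proportional.
\end{proof}

\begin{cor}
The cone $\B_1(R)$ depends only on $d$. Up to multiplication by powers of $t$, it has exactly $\binom{d}{3}$ extremal rays which are not pure. In particular it is spanned by its pure tables if and only if $d=2$.
\end{cor}
\begin{proof}
The members of the fourth family with $i=0$ correspond to the triples $0\leq j<a<b\leq d-1$. They are not pure because $b\neq j+d$, while the other three families are pure.
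\end{proof}

\begin{cor}
An $R$-module of depth at least $n-2$ with an infinite pure resolution whose first three degrees are $i,a,b$ exists if and only if $a<b<a+d$ and $i+d\leq b$.
\end{cor}
\begin{proof}
The decomposition of an infinite pure table must involve the third or the fourth family, and purity excludes the fourth. This gives the inequalities. Conversely, the proof of Theorem \ref{thm-main} realises a multiple of every member of the third family by a module.
\end{proof}

\begin{rems}\leavevmode
\begin{enumerate}
\item For $d=3$ there is a single non-pure ray up to shift, namely
\[
\sigma(0,0,1,2)=1+\frac{2st+s^2t^2+s^2t^3}{1-s^2t^3}.
\]
If $R$ is the cone over a plane cubic, this is the table of the coordinate ring of a rational point of the curve. So over the cone of a plane elliptic curve, the table of every module of positive depth is a non-negative combination of pure tables of modules and shifts of the table of a point.

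\item For $d\geq 4$ there are members of the fourth family with $i<j$. For instance, the module $R/(XY,Y^2)$ over $R=K[X,Y]/(X^4)$ has the extremal table
\[
\sigma(0,1,2,3)=1+\frac{2st^2+s^2t^3+s^2t^5}{1-s^2t^4}.
\]

\item Only finitely many members of the list have all their monomials inside a given table. Membership in $\B_1(R)$ therefore reduces to the periodicity conditions $\beta_{p+2,q+d}=\beta_{pq}$ for $p\geq 2$, together with a finite linear programme in the coefficients of $s^0,\dots,s^3$.
\end{enumerate}
\end{rems}

\end{document}
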